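\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dX}{\widehat{X}}
\newcommand{\dY}{\widehat{Y}}
\newcommand{\tw}[1]{\langle #1\rangle}
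\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}

\title[M-regularity and syzygies of powers]{M-regularity and syzygies of powers of ample line bundles on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C20, 14K99, 13D02}
\keywords{Abelian variety, M-regularity, Syzygy}

\begin{document}

\begin{abstract}
Let $A$ be an ample line bundle on an abelian variety in characteristic zero, and assume that the $\Q$-twisted ideal sheaf $\cI_o\tw{\frac1m a}$ is M-regular.
A theorem of A.~Ito gives property $(N_p)$ for $A^n$ when $1\leq p\leq mn-2$.
We extend this range to $p\leq (m+1)n-4$, and to the optimal range $p\leq (m+1)n-3$ when $m$ does not divide $n-2$.
In particular, $A^n$ satisfies $(N_p)$ for $p\geq 1$ and $2n\geq p+4$ if $A$ has no base divisor.
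As an application, we prove the conjecture of Pareschi and Popa on the M-regularity index for index two.
\end{abstract}

\maketitle

\section{Introduction}

The base field $\K$ is algebraically closed of characteristic zero.
Let $X$ be an abelian variety, and let $P_\alpha$ be the line bundle given by a point $\alpha$ of the dual variety $\dX$.
To a coherent sheaf $F$ on $X$ one attaches the loci
\[
V^i(F)=\{\alpha\in\dX \mid H^i(X,F\otimes P_\alpha)\neq 0\}.
\]
Following G.~Pareschi and M.~Popa \cite{PP03,PP11}, one calls $F$ \emph{GV}, \emph{M-regular} or \emph{IT(0)} when, for all $i>0$, the locus $V^i(F)$ has codimension at least $i$, has codimension greater than $i$, or is empty, respectively.
Z.~Jiang and Pareschi \cite{JP20} define the same notions for $\Q$-twisted sheaves.
We write $a,l$ for the classes of ample line bundles $A,L$, and $\cI_o$ for the ideal of the origin.
The \emph{basepoint-freeness threshold} $\beta(l)$ is the infimum of the $\lambda\in\Q$ for which $\cI_o\tw{\lambda l}$ is IT(0).

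The following results on property $(N_p)$ are valid in every dimension.

\begin{thm}\label{thm_known}
Let $A,L$ be ample line bundles on $X$ and $p\geq1$.
\begin{enumerate}
\item \textup{(Pareschi \cite{Par00})} $A^n$ satisfies $(N_p)$ for $n\geq p+3$.
\item \textup{(Pareschi--Popa \cite[Theorem 6.2]{PP04})} If $A$ has no base divisor, $A^n$ satisfies $(N_p)$ for $n\geq p+2$.
\item \textup{(Caucci \cite[Theorem 1.1]{Cau20})} If $\beta(l)<\frac1{p+2}$, then $L$ satisfies $(N_p)$.
\item \textup{(Ito \cite[Theorem 1.5]{Ito22})} If $\cI_o\tw{\frac1{p+2}l}$ is M-regular, then $L$ satisfies $(N_p)$.
\end{enumerate}
\end{thm}

Statement (4) contains the other three.
For powers, it says that $A^n$ satisfies $(N_p)$ for $1\leq p\leq mn-2$ if $\cI_o\tw{\frac1m a}$ is M-regular.
On an elliptic curve this hypothesis means $\deg A\geq m+1$, and then $(N_p)$ holds in the larger range $p\leq (m+1)n-3$.
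Our first aim is to show that, up to at most one step, the same range is valid on all abelian varieties.

\begin{thm}\label{thm_main}
Let $A$ be an ample line bundle on an abelian variety $X$, and let $m,n,p$ be positive integers.
Assume that $\cI_o\tw{\frac1m a}$ is M-regular.
Then $A^n$ satisfies $(N_p)$ in each of the following cases:
\begin{enumerate}
\item $p\leq (m+1)n-4$;
\item $p=(m+1)n-3$, and $m$ does not divide $n-2$;
\item $p=(m+1)n-3$, $A$ is basepoint free (which is automatic for $m\geq2$), and $n$ is sufficiently large in terms of $(X,A)$.
\end{enumerate}
\end{thm}

Theorem \ref{thm_known} (4) is the case $n=1$ of (2).
For all $m$ and $n$, and in every dimension, there are examples in which $(N_p)$ fails for $p=(m+1)n-2$ (Example \ref{ex_sharp}).
Theorem \ref{thm_general} is a version for $(N_p^r)$ and for line bundles which need not be powers of $A$.

The sheaf $\cI_o\tw{a}$ is M-regular exactly when $A$ has no base divisor \cite[Remark 3.6]{PP04}.
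So the case $m=1$ halves the bound in Theorem \ref{thm_known} (2).

\begin{cor}\label{cor_nobase}
If $A$ has no base divisor and $p\geq1$, then $A^n$ satisfies $(N_p)$ for $n\geq \frac p2+2$.
\end{cor}

The \emph{M-regularity index} $m(A)$ is the largest $m$ such that $A\otimes\cI_{\xi_1}\cdots\cI_{\xi_m}$ is M-regular for all points $\xi_1,\dots,\xi_m\in X$.
Pareschi and Popa \cite[Conjecture 6.4]{PP04} conjecture that $A^n$ satisfies $(N_p)$ whenever $m(A)\geq m$, $p\geq m$ and $n\geq p+3-m$.
The cases $m=0,1$ are Theorem \ref{thm_known} (1), (2), and as far as we know the conjecture has remained open for each $m\geq2$ (see \cite[Remark 6.4]{Ito22}).
If $m(A)\geq1$, then $A$ has no base divisor.
Moreover $p+3-m\geq\frac p2+2$ is equivalent to $p\geq 2m-2$.
Hence Corollary \ref{cor_nobase} gives:

\begin{cor}\label{cor_PP}
The conjecture of Pareschi and Popa holds for $m=2$.
For every $m\geq2$, it holds for all $p\geq 2m-2$.
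\end{cor}

Our second aim is to weaken the hypothesis of M-regularity.
We call $\cI_o\tw{\lambda a}$ \emph{almost M-regular} if it is GV and its locus $V^1$ contains no translate of an abelian subvariety of codimension one (see \S\ref{sec_vanishing}).
If $X$ contains no elliptic curve, this just means $\beta(a)\leq\lambda$.

\begin{thm}\label{thm_almost}
For $m,p\geq2$, Theorem \ref{thm_main} \textup{(1), (2)} remain true if $\cI_o\tw{\frac1m a}$ is only almost M-regular.
In particular, if $p\geq 2$ and $\cI_o\tw{\frac1{p+2}l}$ is almost M-regular, then $L$ satisfies $(N_p)$.
\end{thm}

The method also applies to line bundles with a base divisor, such as principal polarizations.

\begin{cor}\label{cor_ppav}
Assume that $(X,a)$ does not split off a principally polarized elliptic curve as a direct factor.
Then $A^n$ satisfies $(N_p)$ for $p\geq2$ and $n\geq\frac{2p+7}3$.
\end{cor}

\begin{rem}\label{rem_open}
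Two questions are left open.
When $m$ divides $n-2$, we obtain the last step $p=(m+1)n-3$ only under additional assumptions, such as those of (3).
This step can fail for $(m,n)=(1,2)$ (Example \ref{ex_small}), and we know of no other failure.
We also do not prove the conjecture of Pareschi and Popa in the range $m\leq p\leq 2m-3$.
Note that Theorem \ref{thm_known} (3), (4) hold in any characteristic, whereas our proofs use characteristic zero.
\end{rem}

Theorem \ref{thm_known} (3), (4) are proved by bounding the positivity of the kernel bundle $M_L$ and taking tensor powers.
We show instead that the sections of suitable twists of $\ext mM_L$ are spanned by cycles built from $(m+1)\times(m+1)$ determinants of sections of translates of $A$.
These cycles come from an object which is less negative than the bound for $M_L^{\otimes m}$ suggests.

Several ingredients have predecessors.
For polynomial rings, the determinantal cycles are those of Bruns, Conca and R\"omer \cite[\S3]{BCR11}.
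Alvarado and Pareschi \cite{AP24} use such determinants on the dual variety to bound $\beta(l)$ from below.
Kernel bundles are studied through partial diagonals in \cite{Gre84,LPP11}.
On abelian surfaces, Li, Song and Wang \cite{LSW26} go beyond the threshold $\beta(l)$ by writing $M_L$ as a quotient of a semihomogeneous bundle, which they find by Bridgeland stability.
They prove $(N_p)$ for $p\geq1$ when $\chi(L)>(p+2)^2$ and there is no elliptic curve of degree at most $p+2$.
For $L=A^n$ with $A$ general of type $(1,2)$, this gives $p<\sqrt2\,n-2$, whereas Corollary \ref{cor_nobase} gives $p\leq 2n-4$.

In \S\ref{sec_prelim} we fix notation and collect basic lemmas.
In \S\ref{sec_vanishing} we prove a vanishing theorem on powers of $X$, and in \S\ref{sec_cycles} we apply it to the generation of Koszul cycles.
Theorems \ref{thm_main}, \ref{thm_almost} and Corollary \ref{cor_ppav} are proved in \S\ref{sec_Np}.
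Examples are given in \S\ref{sec_examples}.

\section{Preliminaries}\label{sec_prelim}

From now on $g=\dim X\geq1$, and $\mu_b$ denotes multiplication by $b$ on an abelian variety.
Tensor products and restrictions of complexes are derived.
Twisting parameters are always rational.

\subsection{Properties $(N_p)$ and $(N_p^r)$}

For a basepoint free ample line bundle $L$ on $X$, put $V=H^0(L)$ and $M_L=\ker(V\otimes\cO_X\to L)$.
For $k\geq1$ there is an exact sequence
\begin{equation}\label{eq_wedge}
0\to\ext kM_L\to\ext kV\otimes\cO_X\to\ext{k-1}M_L\otimes L\to0 .
\end{equation}
Property $(N_p^r)$ means that the Koszul cohomology groups $K_{i,h+1}(X,L)$ vanish for $i\leq p$ and $h\geq r+1$, and $(N_p)$ is $(N_p^0)$.
By \eqref{eq_wedge}, $K_{k-1,h+1}(X,L)$ embeds in $H^1(\ext kM_L\otimes L^h)$.
This gives the usual criterion.

\begin{lem}\label{lem_Np}
If $H^1(\ext kM_L\otimes L^h)=0$ for $1\leq k\leq p+1$ and $h\geq r+1$, then $L$ satisfies $(N_p^r)$.
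\end{lem}

\subsection{$\Q$-twisted objects}

Let $Y$ be an abelian variety and $\delta\in\NS(Y)_\Q$.
We say that a vector bundle $\cE$ \emph{has slope} $\delta$ if its pullback by some isogeny $\pi$ is a direct sum of line bundles of class $\pi^*\delta$.
Slopes are compatible with tensor products, with translations, and with pullback by homomorphisms.
For $F\in D^b(Y)$ and an integer $c$, we write
\[
F\tw\delta\leq c
\]
if $H^i(Y,F\otimes\cE)=0$ for all $i>c$ and all $\cE$ of slope $\delta$.
We omit $\tw\delta$ when $\delta=0$.

Fix any isogeny $\pi$ such that $\pi^*\delta$ is integral.
Then $F\tw\delta\leq c$ if and only if $H^i(\pi^*F\otimes N)=0$ for all $i>c$ and all line bundles $N$ of class $\pi^*\delta$.
Indeed, $\pi_*N$ has slope $\delta$.
For the converse, split $\cE$ on a further isogeny $\rho$, and use that $\rho_*\cO$ is a direct sum of elements of $\Pic^0$ and that $\rho^*$ is surjective on $\Pic^0$.
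Consequently the condition is invariant under pullback by isogenies.
For a sheaf $F$, the condition $F\tw\delta\leq0$ says that $F\tw\delta$ is IT(0) in the sense of \cite{JP20}.

We use the following facts from \cite[Theorem 5.2 and \S8]{JP20}.
The twisted sheaf $\cI_o\tw{\lambda a}$ is GV if and only if $\lambda\geq\beta(a)$, and IT(0) if and only if $\lambda>\beta(a)$.
One has $0<\beta(a)\leq1$, with $\beta(a)<1$ if and only if $A$ is basepoint free.
Finally, IT(0) is an open condition: if $\delta$ is ample and $F\tw\delta$ is IT(0), then so is $F\tw{(1-\eta)\delta}$ for small $\eta>0$.

\subsection{Fourier--Mukai transforms}

Let $\Phi\colon D^b(Y)\to D^b(\dY)$ be the Fourier--Mukai functor.
The derived fiber of $\Phi F$ at $\alpha$ is $R\Gamma(F\otimes P_\alpha)$.
Hence the $i$-th cohomology sheaf of $\Phi F$ is supported in $V^i(F)$, and $F\leq c$ if and only if $\Phi F$ lies in degrees $\leq c$.
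By \cite[(3.7)]{Muk81},
\begin{equation}\label{eq_FM}
H^i(Y,F\otimes G)\simeq H^{i+\dim Y}(\dY,\Phi F\otimes\mu_{-1}^*\Phi G).
\end{equation}
The next two lemmas are variants of the preservation of vanishing in \cite[\S3]{PP11}.

\begin{lem}\label{lem_FM}
Let $f\colon Y\to Y_0$ be a surjective homomorphism with connected kernel, and let $N_0$ be an ample line bundle on $Y_0$.
Assume that
$\codim_{T}(V^i(F)\cap T)\geq i-c$
for every $i$ and every translate $T$ of $f^*\dY_0\subset\dY$.
Then $F\otimes f^*N_0\leq c$.
\end{lem}

\begin{proof}
Fix $\alpha\in\dY$ and put $G=Rf_*(F\otimes P_\alpha)$.
By the projection formula, $V^i(G)$ has codimension at least $i-c$ in $\dY_0$.
So the $i$-th cohomology sheaf of $\Phi G$ has support of dimension at most $\dim Y_0+c-i$.
As $\Phi N_0$ is a vector bundle in degree zero, \eqref{eq_FM} and the hypercohomology spectral sequence give $H^k(G\otimes N_0)=0$ for $k>c$.
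\end{proof}

\begin{lem}\label{lem_rules}
Let $F,G\in D^b(Y)$.
\begin{itemize}
\item[(i)] If $F\tw\delta\leq c$ and $G\tw{\delta'}\leq c'$, then $(F\otimes G)\tw{\delta+\delta'}\leq c+c'$.
\item[(ii)] If $F\tw\delta\leq c$ and $\delta'$ is nef, then $F\tw{\delta+\delta'}\leq c$.
\item[(iii)] Let $H\subset Y$ be an abelian subvariety of codimension $e$.
If $(t_y^*F)|_H\tw{\delta|_H}\leq0$ for every translation $t_y$ of $Y$, then $F\tw\delta\leq e$.
\end{itemize}
\end{lem}

\begin{proof}
In (i) and (ii) we may pull back by an isogeny and assume that the classes are integral.
Then (i) follows from \eqref{eq_FM}.
A nef line bundle is algebraically equivalent to some $f^*N_0$ as in Lemma \ref{lem_FM}, so (ii) follows from that lemma.
In (iii), let $\cE$ have slope $\delta$.
The derived direct image of $F\otimes\cE$ on $Y/H$ lies in degrees $\leq0$, because all its derived fibers do.
Hence it has no cohomology above degree $\dim Y/H=e$.
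\end{proof}

\subsection{Classes on powers of $X$}

We regard an integral linear form $u$ on $\Q^k$ also as a homomorphism $u\colon X^k\to X$.
For a rational quadratic form $Q=\sum c_\nu u_\nu^2$, put
\[
Qa=\sum c_\nu\, u_\nu^*a\in\NS(X^k)_\Q .
\]
This class depends only on $Q$, since the homomorphism to the dual variety which it defines is the matrix of $Q$ tensored with $\varphi_a\colon X\to\dX$.
The construction commutes with linear substitutions.
By diagonalizing $Q$, we see that $Qa$ is nef if $Q$ is positive semidefinite, and ample if $Q$ is positive definite.

Let $L$ be ample and basepoint free.
On $X^2$ with coordinates $y,x$, we have $M_L=Ry_*((y-x)^*\cI_o\otimes x^*L)$.
By the K\"unneth formula, for any vector bundle $\cE$,
\begin{equation}\label{eq_star}
H^i(X,M_L^{\otimes k}\otimes\cE)\simeq
H^i\Big(X^{k+1},\ y^*\cE\otimes\bigotimes_{j=1}^k\big((y-x_j)^*\cI_o\otimes x_j^*L\big)\Big).
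\end{equation}

\begin{lem}\label{lem_form}
Let $j\geq1$ and $t,n,\kappa>0$, and put $\bar x=(x_0+\dots+x_j)/(j+1)$.
The form
\[
P_\kappa=tx_0^2+n\sum_{i=1}^jx_i^2-\kappa\sum_{i=0}^j(x_i-\bar x)^2
\]
is positive definite if $\frac1t+\frac1{jn}<\frac{j+1}{j\kappa}$ and either $j=1$ or $n>\kappa$.
\end{lem}

\begin{proof}
Put $x'=(x_1+\dots+x_j)/j$. Then
\[
P_\kappa=(n-\kappa)\sum_{i=1}^j(x_i-x')^2+tx_0^2+jn\,x'^2-\frac{j\kappa}{j+1}(x_0-x')^2 .
\]
The Cauchy--Schwarz inequality gives $(x_0-x')^2\leq(\frac1t+\frac1{jn})(tx_0^2+jn\,x'^2)$, and the claim follows.
\end{proof}

\section{Criterion for vanishing on powers of $X$}\label{sec_vanishing}

Let $A$ be ample and let $\lambda=c/b$ with $b,c$ positive integers.
The sheaf $F=\mu_b^*\cI_o\otimes A^{bc}$ has $V^i(F)=\emptyset$ for $i\geq2$.
So $\cI_o\tw{\lambda a}$ is GV when $V^1(F)\neq\dX$, and M-regular when $\codim V^1(F)\geq2$.
It is \emph{almost M-regular} when $V^1(F)\neq\dX$ and $V^1(F)$ contains no translate of an abelian subvariety of codimension one.
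Multiplying $b$ and $c$ by the same integer replaces $V^1(F)$ with a translate of its image under an isogeny.
Thus the definition is independent of the choices.

\begin{ex}\label{ex_decomposition}
For $\lambda=1$, the locus $V^1(\cI_o\otimes A)$ is the image of the base locus of $|A|$ under $\varphi_a$.
By the decomposition theorem \cite[Theorem 4.3.1]{BL04}, $(X,a)$ is a product of a polarized abelian variety without base divisor and of principally polarized abelian varieties with irreducible theta divisors.
The base divisors of $|A|$ are the pullbacks of these theta divisors.
An ample divisor is a translate of an abelian subvariety only on an elliptic curve.
Hence $\cI_o\tw a$ is almost M-regular if and only if $(X,a)$ has no principally polarized elliptic curve as a direct factor.
\end{ex}

\begin{prop}\label{prop_vanishing}
Let $u_1,\dots,u_k$ be linearly independent integral linear forms on $\Q^{k+1}$.
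Let $R$ be a positive semidefinite rational quadratic form on $\Q^{k+1}$ whose null space is zero or is spanned by a vector $e$ with $u_1(e)=\dots=u_k(e)=1$.
Assume one of the following:
\begin{itemize}
\item[(a)] $\cI_o\tw{\lambda a}$ is GV and $R$ is positive definite;
\item[(b)] $\cI_o\tw{\lambda a}$ is M-regular and $k\geq2$;
\item[(c)] $\cI_o\tw{\lambda a}$ is almost M-regular and $k\geq3$.
\end{itemize}
Then, for all $\xi_1,\dots,\xi_k\in X$, we have on $X^{k+1}$
\[
\Big(\bigotimes_{i=1}^ku_i^*\cI_{\xi_i}\Big)\Big\langle\Big(\lambda\sum_{i=1}^ku_i^2+R\Big)a\Big\rangle\leq0 .
\]
\end{prop}

\begin{proof}
Complete the $u_i$ to a basis by an integral linear form $z$.
If $R$ is degenerate, choose $z$ with $z(e)=0$.
The map $(u_1,\dots,u_k,z)\colon X^{k+1}\to X^{k+1}$ is an isogeny, so we may assume that these forms are the coordinates.
After a translation, we may also assume that all $\xi_i=o$.

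If $R$ is definite, then $R\geq\varepsilon(\sum u_i^2+z^2)$ for some $\varepsilon>0$.
Since $\cI_o\tw{(\lambda+\varepsilon)a}$ is IT(0), the claim follows from the K\"unneth formula and Lemma \ref{lem_rules} (ii).

Suppose that $R$ is degenerate, so that we are in case (b) or (c).
Then $R\geq\varepsilon(R_0+z^2)$ for some $\varepsilon>0$, where $R_0=\sum_{i=2}^k(u_i-u_1)^2$.
As before, it is enough to show that $\cI_o^{\boxtimes k}\tw{(\lambda\sum u_i^2+\varepsilon R_0)a}\leq0$ on $X^k$.
Pull back by $\mu_b$ with $b$ sufficiently divisible, and let $F$ be as above.
We have to show that $F^{\boxtimes k}\otimes f^*N_0\leq0$, where $f=(u_2-u_1,\dots,u_k-u_1)$ and $N_0$ is ample on $X^{k-1}$.

We apply Lemma \ref{lem_FM}.
The translates in question are $T=\{\alpha_1+\dots+\alpha_k=\alpha\}\subset\dX^k$ for $\alpha\in\dX$.
Put $Z=V^1(F)$.
By the K\"unneth formula, $V^i(F^{\boxtimes k})$ is contained in the union of the sets
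\[
Z_S=\{(\alpha_1,\dots,\alpha_k)\mid\alpha_j\in Z\text{ for all }j\in S\},\qquad S\subset\{1,\dots,k\},\quad |S|=i .
\]
So it suffices to prove $\codim_T(Z_S\cap T)\geq|S|$ for all $S$.
If $|S|<k$, this is seen by forgetting a coordinate outside $S$, which identifies $T$ with $\dX^{k-1}$.

If $|S|=k$, forgetting $\alpha_k$ identifies $Z_S\cap T$ with
\[
Z'=\{(\alpha_1,\dots,\alpha_{k-1})\in Z^{k-1}\mid\alpha-\alpha_1-\dots-\alpha_{k-1}\in Z\}.
\]
In case (b), $\codim Z'\geq2(k-1)\geq k$.
In case (c), suppose that $\codim Z'\leq k-1$.
Then $Z'$ contains a product $Z_1\times\dots\times Z_{k-1}$ of divisorial components of $Z$, and $Z_1+\dots+Z_{k-1}\subset\alpha-Z$.
As $k\geq3$, the irreducible variety $Z_1+Z_2$ is different from $\dX$, so it equals $Z_1+\zeta$ for every $\zeta\in Z_2$.
The stabilizer of $Z_1$ therefore contains $Z_2-Z_2$ and has dimension at least $g-1$.
Hence $Z_1$ is a translate of an abelian subvariety of codimension one, contrary to (c).
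\end{proof}

For $l=na$, part (i) of the next corollary is in \cite{JP20,Cau20}, and part (ii) in case (b) is \cite[Proposition 6.1]{Ito22}.

\begin{cor}\label{cor_tensor}
Put $\beta=\beta(a)$. Let $n>\beta$ be a rational number, and let $L$ be a line bundle such that $l-na$ is nef.
Then $L$ is ample and basepoint free, and the following hold for $k\geq1$.
\begin{itemize}
\item[(i)] $M_L^{\otimes k}\tw{ta}\leq0$ for $t>\frac{kn\beta}{n-\beta}$.
\item[(ii)] $M_L^{\otimes k}\tw{\frac{kn\lambda}{n-\lambda}a}\leq0$ if $\lambda<n$ and $\lambda,k$ satisfy \textup{(b)} or \textup{(c)} above.
\end{itemize}
\end{cor}

\begin{proof}
By Lemma \ref{lem_rules} (ii), $\cI_o\otimes L$ is IT(0), so $L$ is basepoint free.
For $\lambda<n$ we have
\[
ty^2+n\sum_{i=1}^kx_i^2-\lambda\sum_{i=1}^k(y-x_i)^2
=\Big(t-\frac{kn\lambda}{n-\lambda}\Big)y^2+(n-\lambda)\sum_{i=1}^k\Big(x_i+\frac{\lambda y}{n-\lambda}\Big)^2 .
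\]
Apply Proposition \ref{prop_vanishing} with this form as $R$ and $u_i=y-x_i$, and use \eqref{eq_star} and Lemma \ref{lem_rules} (ii).
For (i), take a rational $\lambda\geq\beta$ close to $\beta$.
\end{proof}

\section{Generation of Koszul cycles by determinants}\label{sec_cycles}

In this section we fix an ample line bundle $A$, an integer $m\geq1$, a line bundle $L$ and a rational number $n$, subject to the following conditions.
\begin{itemize}
\item[(H1)] Either $\cI_o\tw{\frac1m a}$ is M-regular, or $m\geq2$ and it is almost M-regular.
\item[(H2)] The class $l-na$ is nef, $n\geq2$, and $\beta(a)<n-1$.
\end{itemize}
By (H1) we have $\beta(a)\leq1/m$.
So the last inequality in (H2) is automatic unless $(m,n)=(1,2)$.
We put
\[
M=M_L,\qquad V=H^0(L),\qquad W=H^0(A),\qquad
\tau=\frac n{mn-1},\qquad\gamma_j=\frac{jn}{(j+1)n-1}.
\]
Note that $\gamma_j<1<m\tau$.
By Corollary \ref{cor_tensor}, $M^{\otimes k}\tw{ta}\leq0$ for $t>k\tau$.

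On $X^2$ with coordinates $x,w$, consider the line bundles
\[
\cA=(x+w)^*A,\qquad\cB=x^*L\otimes\cA^{-1}.
\]
We have $Rw_*\cA=W\otimes\cO_X$.
By (H2) and Corollary \ref{cor_tensor}, $\cB$ is ample and basepoint free on the fibers of $w$.
Hence $\cH=Rw_*\cB$ is a vector bundle and $w^*\cH\to\cB$ is surjective.
Multiplication of sections is a map $W\otimes\cH\to V\otimes\cO_X$, which we write as $s\otimes b\mapsto sb$.
From now on $\cH$ also denotes its pullback by $w$, and $M$ its pullback by $x$.

For $j\geq0$, put $\cD_j=\ext{j+1}W\otimes\cA^{-1}\otimes S^j\cH$.
Define $d_j\colon\cD_j\to\ext jV\otimes\cO_{X^2}$ by
\begin{equation}\label{eq_cycle}
d_j(s_0\wedge\dots\wedge s_j\otimes b^j)=\sum_{i=0}^j(-1)^i\,s_i(x+w)\ s_0b\wedge\dots\wedge\widehat{s_ib}\wedge\dots\wedge s_jb .
\end{equation}
Here $s_i(x+w)$ is a section of $\cA$, and we suppress a local generator of $\cA^{-1}$.
The formula is homogeneous of degree $j$ in the local section $b$ of $\cH$, so it defines a linear map on $S^j\cH$.
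Evaluation at $x$ sends $s_ib$ to $s_i(x+w)b(x)$.
Therefore the Koszul differential $\ext jV\to\ext{j-1}V\otimes x^*L$ kills \eqref{eq_cycle}, the terms cancelling in pairs.
Thus $d_j$ takes values in $\ext jM$.

Fix an isomorphism $H^g(\cO_X)\simeq\K$, which gives a trace map $Rx_*\cO_{X^2}[g]\to\cO_X$.
Composing it with $d_j$, we obtain a morphism from $D_j:=Rx_*\cD_j[g]$ to $\ext jM$.
Complete it to a distinguished triangle in $D^b(X)$:
\begin{equation}\label{eq_triangle}
K_j\to D_j\to\ext jM\to K_j[1].
\end{equation}

\begin{lem}\label{lem_D}
For $j\geq1$ and $t>\gamma_j$, we have $D_j\tw{ta}\leq0$.
\end{lem}

\begin{proof}
The bundle $S^j\cH$ is a direct summand of $\cH^{\otimes j}$.
By the K\"unneth formula and Lemma \ref{lem_rules} (ii), it suffices to show $\cO\tw{Qa}\leq g$ on $X^{j+2}$, where $x_0=x$ and
\[
Q=tx_0^2+n\sum_{i=1}^jx_i^2-\sum_{i=0}^j(x_i+w)^2 .
\]
The equation $\sum_{i=0}^j(x_i+w)=0$ defines an abelian subvariety of codimension $g$.
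On the corresponding hyperplane we have $w=-\bar x$, so $Q$ restricts to the form $P_1$ of Lemma \ref{lem_form}.
This form is positive definite, since $n>1$ and $t>\gamma_j$ is equivalent to $\frac1t+\frac1{jn}<\frac{j+1}j$.
Now apply Lemma \ref{lem_rules} (iii).
\end{proof}

Let $\cE$ be a vector bundle on $X$.
For a vector bundle $G$ on $X^2$, put
\[
\Gamma(G)=H^g(X^2,G\otimes x^*\cE).
\]
The trace gives maps $\tr\colon\Gamma(x^*G')\to H^0(X,G'\otimes\cE)$, natural in $G'$.
For $j\geq1$ consider the two bundle maps
\begin{align*}
\ev&\colon W\otimes\cA^{-1}\otimes S^j\cH\to S^j\cH, & s\otimes b^j&\mapsto s(x+w)\,b^j,\\
\nu&\colon W\otimes\cA^{-1}\otimes S^j\cH\to\cA^{-1}\otimes S^{j-1}\cH\otimes V, & s\otimes b^j&\mapsto b^{j-1}\otimes sb .
\end{align*}
We use the same letters for the maps induced on $\Gamma$.
The following interpolation lemma is the main point of the proof.

\begin{lem}\label{lem_interpolation}
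Let $1\leq j\leq m$, and let $\cE$ have slope $ta$ with $t>m\tau$.
For every $\zeta\in\Gamma(\cA^{-1}\otimes S^{j-1}\cH\otimes M)$, there is $\eta\in\Gamma(W\otimes\cA^{-1}\otimes S^j\cH)$ such that $\ev(\eta)=0$ and $\nu(\eta)$ is the image of $\zeta$ in $\Gamma(\cA^{-1}\otimes S^{j-1}\cH\otimes V)$.
\end{lem}

\begin{proof}
We first reduce the statement to a vanishing.
On $X^3$ with coordinates $x,w,y$, put
\[
\cA'=(y+w)^*A,\qquad\cB'=y^*L\otimes\cA'^{-1},\qquad\cG=\cA^{-1}\otimes x^*\cE,\qquad\cJ=(y-x)^*\cI_o .
\]
Let $\cN$ be the kernel of the surjection $\cH\to\cB'$.
The map $b^j\mapsto b^{j-1}\otimes b(y)$ gives an exact sequence $0\to S^j\cN\to S^j\cH\to S^{j-1}\cH\otimes\cB'\to0$ of vector bundles.
Tensoring with $\cG\otimes\cJ\otimes\cA'$, we get
\[
0\to\cG\otimes\cJ\otimes\cA'\otimes S^j\cN\to\cG\otimes\cJ\otimes\cA'\otimes S^j\cH\to\cG\otimes\cJ\otimes y^*L\otimes S^{j-1}\cH\to0 .
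\]
Pushing forward along $y$ identifies $H^g$ of the last term with $\Gamma(\cA^{-1}\otimes S^{j-1}\cH\otimes M)$.
Suppose that
\begin{equation}\label{eq_obstruction}
H^{g+1}(X^3,\cG\otimes\cJ\otimes\cA'\otimes S^j\cN)=0 .
\end{equation}
Then $\zeta$ lifts to $H^g$ of the middle term.
Let $\eta$ be the image of a lift in
\[
H^g(X^3,\cG\otimes\cA'\otimes S^j\cH)=\Gamma(W\otimes\cA^{-1}\otimes S^j\cH).
\]
By construction $\nu(\eta)$ is the image of $\zeta$.
The map $\ev$ is restriction to $\{y=x\}$, whose ideal is $\cJ$, so $\ev(\eta)=0$.

It remains to prove \eqref{eq_obstruction}.
The bundle $S^j\cN$ is a direct summand of $\cN^{\otimes j}$.
As in \eqref{eq_star}, $\cN^{\otimes j}$ is the derived direct image along $x_1,\dots,x_j$ of $\bigotimes_{i=1}^j\big((y-x_i)^*\cI_o\otimes(x_i,w)^*\cB\big)$.
Write $x_0=x$.
By Lemma \ref{lem_rules} (ii), it suffices to show on $X^{j+3}$ that
\begin{equation}\label{eq_goal}
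\Big(\bigotimes_{i=0}^j(y-x_i)^*\cI_o\Big)\tw{Qa}\leq g,
\qquad
Q=tx_0^2+n\sum_{i=1}^jx_i^2-\sum_{i=0}^j(x_i+w)^2+(y+w)^2 .
\end{equation}

Put $v_i=x_i+w$ and $v=v_0+\dots+v_j$.
Let $H$ be the abelian subvariety of codimension $g$ defined by $y+w=v$.
It is isomorphic to $X^{j+2}$, with coordinates $x_0,\dots,x_j,w$.
On $H$, the forms $y-x_i$ restrict to $u_i=v-v_i$ for $0\leq i\leq j$.
These are linearly independent because $j\geq1$.
Hence the restriction to $H$ of any translate of the sheaf in \eqref{eq_goal} has the form $\bigotimes_{i=0}^ju_i^*\cI_{\xi_i}$.
We have
\[
\sum_{i=0}^ju_i^2=(j-1)v^2+\sum_{i=0}^jv_i^2,
\qquad
\sum_{i=0}^jv_i^2=\sum_{i=0}^j(x_i-\bar x)^2+\frac{v^2}{j+1}.
\]
With $\kappa=\frac{m+1}m$ and $P_\kappa$ as in Lemma \ref{lem_form}, it follows that
\[
R:=Q|_H-\frac1m\sum_{i=0}^ju_i^2=P_\kappa+\frac{j(m-j)}{m(j+1)}\,v^2 .
\]
Here $n\geq2\geq\kappa$, and $n>\kappa$ if $j\geq2$.
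Since $j\leq m$,
\[
\frac{j+1}{j\kappa}-\frac1{jn}
=\frac1\kappa+\frac1j\Big(\frac1\kappa-\frac1n\Big)
\geq\frac1\kappa+\frac1m\Big(\frac1\kappa-\frac1n\Big)
=1-\frac1{mn}=\frac1{m\tau}>\frac1t .
\]
So $P_\kappa$ is positive definite in $x_0,\dots,x_j$ by Lemma \ref{lem_form}.

If $j<m$, then $R$ is positive definite, and case (a) of Proposition \ref{prop_vanishing} applies with $\lambda=1/m$.
If $j=m$, the null space of $R$ is the line $x_0=\dots=x_m=0$, on which every $u_i$ equals $mw$.
By (H1), case (b) or (c) applies with $\lambda=1/m$ and $k=m+1$.
In both situations the hypothesis of Lemma \ref{lem_rules} (iii) holds for $H$, and \eqref{eq_goal} follows.
\end{proof}

\begin{prop}\label{prop_generation}
For $0\leq j\leq m$ and $t>(m+j-1)\tau$, we have $K_j\tw{ta}\leq0$.
In particular, $(K_m\otimes L)\tw{ta}\leq0$ for every $t>0$.
\end{prop}

\begin{proof}
The second statement follows from the first and Lemma \ref{lem_rules} (ii), because $n\geq2$ gives $(2m-1)\tau\leq n$.
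We prove the first by induction on $j$.

In the coordinates $x$ and $x+w$, the map $d_0$ is pulled back from $W\otimes A^{-1}\to\cO_X$.
So $D_0=W\otimes H^g(A^{-1})\otimes\cO_X$, and $D_0\to\cO_X$ is given by Serre duality.
It is surjective, hence $K_0$ is a trivial bundle.
This settles $j=0$.

Let $j\geq1$, and let $\cE$ have slope $ta$.
Then $t>m\tau$, so $D_j\tw{ta}\leq0$ and $\ext jM\tw{ta}\leq0$.
By \eqref{eq_triangle}, we only need the surjectivity of
\begin{equation}\label{eq_onto}
\tr\circ d_j\colon\Gamma(\cD_j)=H^0(D_j\otimes\cE)\to H^0(\ext jM\otimes\cE).
\end{equation}
By induction and Lemma \ref{lem_rules} (i), $(K_{j-1}\otimes M)\tw{ta}\leq0$.
Hence
\[
\Gamma(\cD_{j-1}\otimes M)=H^0(D_{j-1}\otimes M\otimes\cE)\to H^0(\ext{j-1}M\otimes M\otimes\cE)
\]
is surjective.
The wedge product $\ext{j-1}M\otimes M\to\ext jM$ is a split surjection.
Therefore $H^0(\ext jM\otimes\cE)$ is spanned by the elements
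\[
\tr\big((d_{j-1}\wedge\mathrm{id})(\omega\otimes\zeta)\big),
\qquad
\omega=s_0\wedge\dots\wedge s_{j-1}\in\ext jW,\quad\zeta\in\Gamma(\cA^{-1}\otimes S^{j-1}\cH\otimes M).
\]
Fix such $\omega$ and $\zeta$, and take $\eta$ as in Lemma \ref{lem_interpolation}.
Separating the last term of \eqref{eq_cycle}, we find
\[
d_j(\omega\wedge s\otimes b^j)=d_{j-1}(\omega\otimes b^{j-1})\wedge sb+(-1)^js(x+w)\,s_0b\wedge\dots\wedge s_{j-1}b .
\]
This is an identity between bundle maps $W\otimes\cA^{-1}\otimes S^j\cH\to\ext jV\otimes\cO_{X^2}$.
Its first term on the right factors through $\nu$, and its second through $\ev$.
Applying it to $\eta$ and taking traces, we obtain
\[
\tr\big(d_j(\omega\wedge\eta)\big)=\tr\big((d_{j-1}\wedge\mathrm{id})(\omega\otimes\zeta)\big)
\quad\text{in }\ext jV\otimes H^0(\cE).
\]
Since $H^0(\ext jM\otimes\cE)$ is a subspace of $\ext jV\otimes H^0(\cE)$, the map \eqref{eq_onto} is surjective.
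\end{proof}

\section{On property $(N_p)$}\label{sec_Np}

We keep the notation of \S\ref{sec_cycles} and write $\gamma=\gamma_m$, $D=D_m$, $K=K_m$.
The next proposition says that $m$ further exterior factors require a further twist of only $\gamma$, in place of $m\tau$.

\begin{prop}\label{prop_induction}
Assume \textup{(H1), (H2)}.
Let $0<\theta_1\leq\dots\leq\theta_m\leq\theta_1+\gamma$ be real numbers, and put $\theta_{k+m}=\theta_k+\gamma$ for $k\geq1$.
If the statement
\[
\ext kM\tw{ta}\leq0\quad\text{for all }t>\theta_k
\]
holds for $1\leq k\leq m$, then it holds for all $k\geq1$.
\end{prop}

\begin{proof}
Put $\theta_0=0$. The sequence $(\theta_k)$ is nondecreasing, and the statement is true for $k=0$.
Let $k=e+m$ with $e\geq1$, and let $t>\theta_k=\theta_e+\gamma$.
We argue by induction on $k$.
Since $\ext kM$ is a direct summand of $\ext eM\otimes\ext mM$, it suffices by \eqref{eq_triangle} to show
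\[
(\ext eM\otimes D)\tw{ta}\leq0
\qquad\text{and}\qquad
(\ext eM\otimes K)\tw{ta}\leq1 .
\]
The first bound follows from the induction hypothesis, Lemma \ref{lem_D} and Lemma \ref{lem_rules} (i).
By \eqref{eq_wedge}, the second follows from
\[
K\tw{ta}\leq1
\qquad\text{and}\qquad
(\ext{e-1}M\otimes L\otimes K)\tw{ta}\leq0 .
\]
As $t>\gamma$ and $t>\theta_m$, we have $D\tw{ta}\leq0$ and $\ext mM\tw{ta}\leq0$.
So $K\tw{ta}\leq1$ by \eqref{eq_triangle}.
As $t>\theta_{e-1}$, the last bound follows from the induction hypothesis, Proposition \ref{prop_generation} and Lemma \ref{lem_rules} (i).
\end{proof}

\begin{thm}\label{thm_general}
Assume \textup{(H1), (H2)}, and put $\beta=\beta(a)$.
Let $p,r\geq0$, and write $p+1=qm+s$ with $q\geq0$ and $1\leq s\leq m$.
Then $L$ satisfies $(N_p^r)$ if
\begin{equation}\label{eq_criterion}
\frac{qm}{(m+1)n-1}+\frac{s\beta}{n-\beta}<r+1 .
\end{equation}
In particular, it does so if
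\begin{equation}\label{eq_criterion2}
p+1+\frac{sn}{mn-1}<(r+1)\big((m+1)n-1\big).
\end{equation}
\end{thm}

\begin{proof}
Take $\theta_k=\frac{kn\beta}{n-\beta}$ for $1\leq k\leq m$.
Since $\beta\leq1/m$,
\[
\theta_m-\theta_1\leq(m-1)\tau=\gamma_{m-1}\leq\gamma .
\]
By Corollary \ref{cor_tensor} (i), Proposition \ref{prop_induction} applies.
Condition \eqref{eq_criterion} says that $\theta_{p+1}<(r+1)n$.
So $\ext kM\tw{hna}\leq0$ for $k\leq p+1$ and $h\geq r+1$.
By Lemma \ref{lem_rules} (ii), $\ext kM\otimes L^h$ is IT(0), and Lemma \ref{lem_Np} gives $(N_p^r)$.
Finally, \eqref{eq_criterion2} implies \eqref{eq_criterion} because
\[
\frac\beta{n-\beta}\leq\frac1{mn-1}=\frac1{(m+1)n-1}\Big(1+\frac n{mn-1}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} \textup{(1), (2)} and Theorem \ref{thm_almost}]
Suppose first that $n=1$, so that $m\geq p+2$.
Then $m-1\geq2$ in Theorem \ref{thm_main}, and $m-1\geq3$ in Theorem \ref{thm_almost}.
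Apply Corollary \ref{cor_tensor} to $L=A$, using (i) for $k<m-1$, and (ii) with $\lambda=1/m$ for $k=m-1$.
We find that $M_A^{\otimes k}\otimes A^h$ is IT(0) for $k\leq m-1$ and $h\geq1$.
By Lemma \ref{lem_Np}, $A$ satisfies $(N_{m-2})$, hence $(N_p)$.

Now let $n\geq2$.
For $(m,n)=(1,2)$, cases (1) and (2) are empty.
So we may assume $mn>2$, and then (H1), (H2) hold for $L=A^n$.
We check \eqref{eq_criterion2} with $r=0$.
In case (1), $p+1\leq(m+1)n-3$ and
\[
\frac{sn}{mn-1}\leq\frac{mn}{mn-1}<2 .
\]
In case (2), $p+1=(m+1)n-2$ is congruent to $n-2$ modulo $m$, so $s\leq m-1$.
Therefore $\frac{sn}{mn-1}<1$.
In both cases \eqref{eq_criterion2} holds.

The last statement of Theorem \ref{thm_almost} is case (2) with $A=L$, $n=1$ and $m=p+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} \textup{(3)}]
By (2) we may assume that $m$ divides $p+1=(m+1)n-2$, so that $s=m$.
For $r=0$, condition \eqref{eq_criterion} then becomes
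\begin{equation}\label{eq_explicit}
\frac1{\beta(a)}>m+\frac1{(m+1)n}.
\end{equation}
If $m=1$, then $\beta(a)<1$ as $A$ is basepoint free, and \eqref{eq_explicit} holds for large $n$.

Let $m\geq2$.
On $X^{m+1}$ put $\cJ=\bigotimes_{i=1}^m(y-x_i)^*\cI_o$, and consider the positive definite form
\[
Q=\frac1m\sum_{i=1}^m(y-x_i)^2+\sum_{i=1}^mx_i^2 .
\]
By Proposition \ref{prop_vanishing} (b), $\cJ\tw{Qa}$ is IT(0).
By openness, so is $\cJ\tw{(1-\eta)Qa}$ for some $\eta>0$.
The form $y^2-(1-\eta)Q$ is positive on the line $x_1=\dots=x_m=0$.
Hence $y^2+n\sum x_i^2-(1-\eta)Q$ is positive definite for large $n$.
For such $n$ and $L=A^n$, we get $M^{\otimes m}\tw a\leq0$ from \eqref{eq_star} and Lemma \ref{lem_rules} (ii).

Take $\theta_k=k\tau$ for $k<m$, and $\theta_m=1$.
Since $(m-1)\tau\leq\gamma<1<m\tau\leq\tau+\gamma$, Proposition \ref{prop_induction} applies.
We have
\[
\theta_{p+1}=\frac{(p+1-m)n}{(m+1)n-1}+1=n-\frac{(m+1)n}{(m+1)n-1}+1<n .
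\]
As in the proof of Theorem \ref{thm_general}, this gives $(N_p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_ppav}]
By Example \ref{ex_decomposition}, $\cI_o\tw{\frac12(2a)}$ is almost M-regular.
The assumptions force $n\geq4$.
So (H1), (H2) hold with $(A^2,\,2,\,A^n,\,n/2)$ in place of $(A,m,L,n)$.
Since $s\leq2$, condition \eqref{eq_criterion2} with $r=0$ follows from
\[
p+1+\frac n{n-1}<\frac{3n}2-1 .
\]
This holds because $p+1\leq\frac{3n-5}2$ and $\frac n{n-1}\leq\frac43$.
\end{proof}

\section{On optimality}\label{sec_examples}

\begin{ex}\label{ex_sharp}
Let $(X,A)=(E\times X',A_E\boxtimes A')$, where $A_E$ has degree $d$ on an elliptic curve $E$ and $A'$ is ample.
Choose $\sigma\in H^0(A'^n)$ and $x'\in X'$ with $\sigma(x')\neq0$.
Consider the maps $f\mapsto f\otimes\sigma^h$ on $H^0(A_E^{nh})$, and restriction to $E\times\{x'\}$.
They make the Koszul complex of $(E,A_E^n)$ a direct summand of that of $(X,A^n)$.
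A line bundle of degree $dn\geq2$ on $E$ does not satisfy $(N_{dn-2})$, so neither does $A^n$.

Take $d=m+1$, and let $A'$ be an $(m+1)$-st power.
Then $\beta(a)\leq\frac1{m+1}$, so $\cI_o\tw{\frac1m a}$ is even IT(0), but $A^n$ fails $(N_{(m+1)n-2})$.
Thus the bound $(m+1)n-3$ in Theorem \ref{thm_main} is optimal in every dimension, and Corollary \ref{cor_nobase} misses the best possible $p$ by at most one.

Taking $d=1$ shows that the hypothesis of Corollary \ref{cor_ppav} is needed.
Together with Theorem \ref{thm_known} (1), we conclude that for $p\geq2$ the line bundle $A^{p+2}$ satisfies $(N_p)$ if and only if $(X,a)$ has no principally polarized elliptic factor.
\end{ex}

\begin{ex}\label{ex_small}
Let $(X,A)$ be a general polarized abelian surface of type $(1,2)$.
Then $A$ has no base divisor, but $A^2$ is not projectively normal \cite[Lemma 6]{Ohb93}.
So the value $p=(m+1)n-3$ cannot be allowed for $(m,n)=(1,2)$.
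On the other hand, \eqref{eq_explicit} shows that $A^2$ satisfies $(N_1)$, in any dimension, as soon as $\beta(a)<\frac45$.
\end{ex}

\begin{ex}
Let $\Theta$ be an irreducible principal polarization on an abelian surface, and put $L=\cO_X(3\Theta)$.
By Example \ref{ex_decomposition}, $\cI_o\tw{\frac13l}$ is almost M-regular.
The projectively normal surface $X\subset\mathbb P^8$ lies on $45-36=9$ independent quadrics and $165-81=84$ independent cubics.
Since $9\cdot9<84$, the quadrics do not generate its ideal.
Hence the assumption $p\geq2$ cannot be dropped in Theorem \ref{thm_almost} or in Corollary \ref{cor_ppav}.
\end{ex}

\end{document}
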